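\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\bbz{\mathbb{Z}}
\def\bbf{\mathbb{F}}
\def\bbp{\mathbb{P}}
\def\bbe{\mathbb{E}}
\def\lcal{\mathcal{L}}
\def\vare{\varepsilon}

\title{No three in line on a torus of composite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for almost all $N$ a subset of $(\bbz/N\bbz)^2$ with no three collinear points has $o(N)$ elements, with a power saving outside a set of $N$ of arbitrarily small density. As an application we determine, apart from one family, the squarefree moduli for which the maximum has order $N$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec;intro}

Let $N\geq2$ and let $X_N=(\bbz/N\bbz)^2$. A \emph{line} in $X_N$ is a coset of a cyclic subgroup of order $N$. An \emph{arc} is a subset of $X_N$ no three points of which lie on a line. We write $\tau(N)$ for the largest size of an arc. Since $X_N$ is a union of $N$ parallel lines, $\tau(N)\leq 2N$. For an odd prime $p$ we have $\tau(p)=p+1$, by a theorem of R.~C.~Bose~\cite{Bo}. For the $N\times N$ grid in the Euclidean plane the corresponding maximum has order $N$ for every $N$, see~\cite{HJSW}.

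The problem of finding $\tau(N)$ for composite $N$ was studied by S.~Kurz~\cite{Ku}, and it is Question~1 in the paper of J.~Fowler, A.~Groot, D.~Pandya and B.~Snapp~\cite{FGPS}. Further results are in~\cite{MSSSZ, SS}. When $N$ is a prime power it is a question about arcs in Hjelmslev planes, for which we refer to~\cite{HKL}. The general upper bounds in these works are of order $N$. To our knowledge it was not known whether $\tau(N)/N$ can be arbitrarily small. We show that it can, and that this is the typical behaviour.

The proof starts from two points of an arc which are close to each other, in the sense that they are congruent modulo a divisor $a$ of $N$. The pigeonhole principle supplies many such pairs. Each pair determines a line modulo $N/a$ which must avoid the rest of the arc, although an average line modulo $N/a$ meets a large arc many times.

This use of close pairs goes back to the work of K.~F.~Roth~\cite{Ro} on Heilbronn's triangle problem. Proposition~\ref{prop;chain} below is modelled on W.~M.~Schmidt's packing argument~\cite{Sc} for that problem. Proposition~\ref{prop;variance} is a finite version of the second moment method of Roth, which was reinterpreted and developed by A.~Cohen, C.~Pohoata and D.~Zakharov~\cite{CPZ}. One difficulty here is that an arc may be concentrated on few residue classes, as a conic is, and then the second moment gives nothing. We deal with this by playing different prime factors of $N$ against each other.

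Let $\omega(N)$ be the number of distinct primes dividing $N$. We write $p\,\|\,N$ if $p\mid N$ and $p^2\nmid N$.

\begin{thm}\label{thm;main}
There is an absolute constant $C$ such that the following hold for every $N\geq 2$.
\begin{itemize}
\item[(i)] $\tau(N)\leq C N\,\omega(N)^{-1/2}$.
\item[(ii)] If $q<p$ are primes with $q\,\|\,N$ and $p\,\|\,N$, then
\[\tau(N)\leq CN\left(q^{-1/3}+q/p\right).\]
\item[(iii)] If $r<q<p$ are primes with $r\,\|\,N$, $q\,\|\,N$ and $p\,\|\,N$, then
\[\tau(N)\leq CN\,r^{-1/6}.\]
\end{itemize}
\end{thm}

The consequences for typical and for squarefree moduli are Corollaries~\ref{cor;typical} and~\ref{cor;squarefree}. The theorem does not give the exact order of $\tau(N)$. It also gives no saving when $N$ is a prime power or a product of two primes of comparable size. We comment on these cases in Section~\ref{sec;applications}.

\section{Notation and preliminaries}\label{sec;notation}

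All constants implied by $\ll$ are absolute. For $m\geq1$ put
\[\psi(m)=m\prod_{p\mid m}\left(1+\frac1p\right),\]
and let $\lcal_m$ be the set of lines in $X_m$. The space $X_1$ has one point and one line. A \emph{random line} is a uniformly distributed element of $\lcal_m$. If $d\mid m$, we say that $x\in X_m$ lies on $\ell\in\lcal_d$ when its reduction modulo $d$ does.

\begin{lem}\label{lem;lines}
Let $m\geq 1$ and $d\mid m$.
\begin{itemize}
\item[(i)] There are $m\psi(m)$ lines in $X_m$. Every point lies on $\psi(m)$ of them, and any two points lie on at least one.
\item[(ii)] The reduction modulo $d$ of a random line of $X_m$ is a random line of $X_d$. If $m=ab$ with $\gcd(a,b)=1$, then $X_m=X_a\times X_b$ and $\lcal_m=\lcal_a\times\lcal_b$.
\item[(iii)] Suppose $x\in X_m$ lies on $\ell\in\lcal_d$. Then a proportion $d/m$ of the lines of $X_m$ which reduce to $\ell$ contain $x$.
\end{itemize}
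\end{lem}

\begin{proof}
There are $m^2\prod_{p\mid m}(1-p^{-2})$ elements of order $m$ in $X_m$, hence $\psi(m)$ cyclic subgroups of order $m$. Every vector of $\bbz^2$ is a multiple of a primitive vector, and a primitive vector has order $m$ in $X_m$. This gives (i).

The group ${\rm SL}_2(\bbz/m\bbz)\ltimes X_m$ is transitive on $\lcal_m$, and reduction $\lcal_m\to\lcal_d$ is equivariant and onto. Its fibres therefore have equal size. The second claim in (ii) is the Chinese remainder theorem.

For (iii), the points of $X_m$ lying on $\ell$ form a coset of a subgroup of order $m^2/d$. Translation by this subgroup is transitive on these points and permutes the lines above $\ell$. Each of those lines contains $m$ of the points.
\end{proof}

In particular, if $N=ab$ with $\gcd(a,b)=1$, then three points of $X_N$ are collinear if and only if they are collinear modulo $a$ and modulo $b$. The next lemma allows us to discard prime factors of $N$. Inequalities of this kind appear in~\cite{Ku}.

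\begin{lem}\label{lem;restrict}
Let $M\geq2$ divide $N$. Then $\tau(M)\leq\tau(N)$. If moreover $\gcd(M,N/M)=1$, then
\[\frac{\tau(N)}{N}\leq\frac{\tau(M)}{M}.\]
\end{lem}

\begin{proof}
The subgroup $(N/M)X_N$ is isomorphic to $X_M$. A line of $X_N$ meets it in the empty set or in a coset of a cyclic subgroup, and such a coset is contained in a line of $X_M$. So an arc in this subgroup is an arc in $X_N$.

Now let $d=N/M$ be coprime to $M$, and let $S\subset X_N$ be an arc. Since $X_d$ is a union of $d$ lines, there is $S'\subset S$ with $|S'|\geq|S|/d$ which lies on one line modulo $d$. No three points of $S'$ are collinear modulo $M$. If $|S'|\geq3$, this also forces the points of $S'$ to be distinct modulo $M$, so $|S'|\leq\tau(M)$. If $|S'|\leq2$, the same bound is trivial.
\end{proof}

For $A\subset X_m$ and $d\mid m$, let $C_d(A)$ be the number of ordered pairs $(x,y)\in A^2$ with $x\equiv y \pmod d$, including those with $x=y$. For prime $m$ the following estimate is the familiar spectral bound for point--line incidences, see for instance~\cite{Vi}.

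\begin{lem}\label{lem;chebyshev}
Let $m$ be squarefree and let $A\subset X_m$ with $|A|\geq4m$. A random line $\Lambda$ satisfies
\[\bbp\left(|A\cap\Lambda|\leq2\right)\leq\frac{4}{|A|^2}\sum_{d\mid m,\ d>1}d\,C_d(A).\]
\end{lem}

\begin{proof}
Put $Y=|A\cap\Lambda|$, so that $\bbe Y=|A|/m\geq4$. Modulo a prime $p$, a random line contains $x$ and $y$ with probability $1/p$ if $x\equiv y$, and with probability $1/(p(p+1))$ otherwise. By Lemma~\ref{lem;lines}(ii),
\[\bbp(x,y\in\Lambda)\leq\prod_{p\mid m}\frac{1+p\,\mathbf 1_{x\equiv y\ (p)}}{p^2}=\frac1{m^2}\sum_{d\mid m}d\,\mathbf 1_{x\equiv y\ (d)}.\]
Sum over $x,y\in A$. The term $d=1$ contributes $(\bbe Y)^2$, so the variance of $Y$ is at most $m^{-2}\sum_{d\mid m,\,d>1}d\,C_d(A)$. Since $Y\leq2$ implies $Y\leq\frac12\bbe Y$, the lemma follows from Chebyshev's inequality.
\end{proof}

\section{Producing private lines}\label{sec;private}

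In this section we attach a nearly empty line to each close pair of an arc. We then give two ways of bounding the number of such lines.

\textbf{Close pairs.} Let $S\subset X_N$ and $N=ab$. An \emph{$a$-pair} of $S$ is a set of two distinct points of $S$ which are congruent modulo $a$. There are $a^2$ residue classes modulo $a$, so at most $a^2$ points of $S$ belong to no $a$-pair. By the Cauchy--Schwarz inequality, if $|S|\geq2a^2$ then
\begin{equation}\label{e;pairs}
\#\{a\text{-pairs of }S\}\geq\frac12\left(\frac{|S|^2}{a^2}-|S|\right)\geq\frac{|S|^2}{4a^2}.
\end{equation}
A line $\ell\in\lcal_b$ is \emph{private} for an $a$-pair $\{x,y\}$ if $x$ and $y$ lie on $\ell$ and no other point of $S$ does. A line can be private for at most one pair.

\begin{prop}\label{prop;private}
Let $N=ab$ with $\gcd(a,b)=1$, and let $S\subset X_N$ be an arc.
\begin{itemize}
\item[(i)] Every $a$-pair of $S$ has a private line.
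\item[(ii)] A point which belongs to an $a$-pair of $S$ is not congruent modulo $b$ to any other point of $S$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\{x,y\}$ be an $a$-pair, and let $\ell\in\lcal_b$ pass through $x$ and $y$. Suppose a third point $z\in S$ lies on $\ell$. The points $x,y,z$ have at most two residues modulo $a$, so they are collinear modulo $a$ as well as modulo $b$. This is impossible, and (i) follows.

If $z\in S\setminus\{x\}$ is congruent to $x$ modulo $b$, then $z$ lies on $\ell$, so $z=y$. But then $x\equiv y$ modulo both $a$ and $b$, a contradiction.
\end{proof}

\textbf{Private lines along a chain of divisors.} Suppose $|S|=\vare N$. By~\eqref{e;pairs}, the private lines of $a$-pairs make up a proportion roughly $\vare^2$ or more of $\lcal_{N/a}$, whatever the size of $a$, as long as $2a^2\leq|S|$. Along a chain of divisors these sets are essentially disjoint. Note that $S$ is not assumed to be an arc in the following statement.

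\begin{prop}\label{prop;chain}
Let $S\subset X_N$. Let $1=a_0<a_1<\dots<a_J$ be divisors of $N$, each dividing the next, with $2a_J^2\leq|S|$. Suppose that for $1\leq j\leq J$ every $a_j$-pair of $S$ has a private line. Then
\[J\,|S|^2\leq 8N\psi(N).\]
\end{prop}

\begin{proof}
Put $b_j=N/a_j$. For each $j\geq1$ and each $a_j$-pair, choose a private line in $\lcal_{b_j}$ and mark one of the two points. Let $E_j$ be the set of $\Lambda\in\lcal_N$ with the following two properties:
\begin{itemize}
\item[(a)] $\Lambda \bmod b_j$ is the chosen line of an $a_j$-pair;
\item[(b)] the marked point of this pair does not lie on $\Lambda\bmod b_{j-1}$.
\end{itemize}
For a random $\Lambda$, Lemma~\ref{lem;lines} shows that the probability of (b) given (a) is $1-b_j/b_{j-1}\geq\frac12$. Using~\eqref{e;pairs} and $\psi(b_j)/b_j\leq\psi(N)/N$, we get
\begin{equation}\label{e;Ej}
\bbp(E_j)\geq\frac{|S|^2}{8a_j^2\,b_j\psi(b_j)}\geq\frac{|S|^2}{8N\psi(N)}.
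\end{equation}

We claim that the sets $E_j$ are disjoint. Suppose $\Lambda\in E_i\cap E_j$ with $i<j$, and let $P_i$ and $P_j$ be the pairs given by (a). Both points of $P_i$ lie on $\Lambda\bmod b_i$. Since $b_j\mid b_{j-1}\mid b_i$, they lie on $\Lambda\bmod b_{j-1}$ and on $\Lambda\bmod b_j$. The last line is private for $P_j$, so $P_i=P_j$. Hence both points of $P_j$ lie on $\Lambda\bmod b_{j-1}$, contrary to (b).

Summing~\eqref{e;Ej} over $j$ proves the proposition.
\end{proof}

\textbf{Private lines and the second moment.} A single divisor $a$ is enough when the arc is well spread modulo the proper divisors of $N/a$.

\begin{prop}\label{prop;variance}
Let $N=ab$, where $b>1$ is squarefree and coprime to $a$, and let $S\subset X_N$ be an arc. Let $A\subset S$ be a set of points each of which belongs to an $a$-pair of $S$. If $|A|\geq\max(2a^2,4b)$, then
\begin{equation}\label{e;variance}
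|A|^4\leq16\,a^2\,b\,\psi(b)\Big(b\,|A|+\sum_{d\mid b,\ 1<d<b}d\,C_d(A)\Big).
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{prop;private}(ii), reduction modulo $b$ is injective on $A$. Let $\bar A\subset X_b$ be the image. Then $C_b(\bar A)=|A|$, and $C_d(\bar A)=C_d(A)$ for all $d\mid b$.

By~\eqref{e;pairs}, the set $A$ contains at least $|A|^2/(4a^2)$ $a$-pairs. Their private lines are distinct, and each contains exactly two points of $\bar A$. So a random line of $X_b$ contains at most two points of $\bar A$ with probability at least $|A|^2/(4a^2b\psi(b))$. Comparing this with Lemma~\ref{lem;chebyshev} gives~\eqref{e;variance}.
\end{proof}

\section{Proof of Theorem~\ref{thm;main}}\label{sec;proof}

In each part we use Lemma~\ref{lem;restrict} to replace $N$ by a suitable divisor $M$ coprime to $N/M$. Throughout, $S\subset X_M$ is an arc and $n=|S|$.

\textbf{Proof of (i).} Let $t=\omega(N)$. Since $\tau(N)\leq2N$, we may assume $t\geq6$. Put $s=\lceil t/2\rceil$, and let $M$ be the part of $N$ supported on its $s$ largest prime factors. Each of these primes is at least $\lfloor t/2\rfloor+2\geq s+1$, so
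\[\frac{\psi(M)}{M}\leq\Big(1+\frac1{s+1}\Big)^s<3.\]
Write $M=Q_1\cdots Q_s$, where $Q_1<\dots<Q_s$ are powers of distinct primes. Put $J=\lfloor s/3\rfloor\geq 1$ and $a_j=Q_1\cdots Q_j$. Then $a_J\leq M^{1/3}$.

If $n<2M^{2/3}$, then $n/M<2\cdot2^{-s/3}\ll t^{-1/2}$. Otherwise $n\geq2a_J^2$. Each $a_j$ is coprime to $M/a_j$, so Propositions~\ref{prop;private} and~\ref{prop;chain} give $Jn^2\leq24M^2$. Again $n/M\ll t^{-1/2}$. \qed

\textbf{Proof of (ii).} Take $M=qp$. If $n<\max(4q^2,8p)$, then $n/M\leq4q/p+8/q$ and we are done.

Otherwise let $A$ be the set of points of $S$ which belong to a $q$-pair. Then $|A|\geq n-q^2\geq n/2\geq\max(2q^2,4p)$. Proposition~\ref{prop;variance}, with $a=q$ and $b=p$, gives
\[|A|^4\leq16q^2p^2(p+1)|A|.\]
Thus $n\ll q^{2/3}p=Mq^{-1/3}$. \qed

\textbf{Proof of (iii).} If $p\geq r^{7/6}$, apply (ii) to the primes $r$ and $p$. So assume $p<r^{7/6}$. Take $M=rqp$ and put $K=r^{1/3}$. Since
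\[\frac{p^2K^2}{M}\leq\frac{pK^2}{r^2}\leq r^{-1/6},\]
we may assume that
\begin{equation}\label{e;nlarge}
n\geq48\,p^2K^2.
\end{equation}

Let $l\in\{r,q,p\}$. Call $x\in S$ \emph{heavy at $l$} if its residue class modulo $l$ contains more than $n/(lK)$ points of $S$, and \emph{light at $l$} otherwise. The points which are heavy at $l$ occupy at most $lK$ classes modulo $l$.

\textit{Claim.} At most $n/2$ points of $S$ are heavy at two or more of the three primes.

\textit{Proof of the claim.} Fix two of the primes, $l$ and $l'$, and let $a$ be the third. By Proposition~\ref{prop;private}(ii), every point of $S$ is alone in its class modulo $a$ or alone in its class modulo $ll'$. There are at most $a^2\leq p^2$ points of the first kind. The points which are heavy at both $l$ and $l'$ occupy at most $ll'K^2\leq p^2K^2$ classes modulo $ll'$, so at most $p^2K^2$ of them are of the second kind. Summing over the three choices of $\{l,l'\}$ gives at most $6p^2K^2$ points, and the claim follows from~\eqref{e;nlarge}.

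By the claim, there is $a\in\{r,q,p\}$ such that at least $n/6$ points of $S$ are light at both prime factors of $b=M/a$. Let $A$ consist of those among them which belong to an $a$-pair of $S$. By~\eqref{e;nlarge},
\[|A|\geq\frac n6-p^2\geq\frac n8\geq\max(2a^2,4b).\]
For each of the two primes $l\mid b$ we have
\[l\,C_l(A)\leq l\,|A|\,\frac{n}{lK}\leq\frac{8|A|^2}{K}.\]
Also $\psi(b)\leq2b$. Therefore Proposition~\ref{prop;variance} gives
\[|A|^4\leq32M^2\Big(b\,|A|+\frac{16|A|^2}{K}\Big).\]
With $u=|A|/M$ this reads $u^4\leq32u/a+512u^2/K$. Hence $u\ll a^{-1/3}+K^{-1/2}\ll r^{-1/6}$. Since $n\leq8|A|$, the proof is complete. \qed

\section{Typical moduli and squarefree moduli}\label{sec;applications}

For a prime $p$, the parabola $\{(t,t^2):t\in\bbf_p\}$ is an arc in $X_p$. By Lemma~\ref{lem;restrict},
\begin{equation}\label{e;lower}
\tau(N)\geq p\qquad\text{for every prime }p\mid N.
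\end{equation}
Together with Theorem~\ref{thm;main} this shows that a typical modulus admits a power saving, and that no single exponent works for almost all moduli.

\begin{cor}\label{cor;typical}
For every $\vare>0$ there is $\delta>0$ such that $\tau(N)\leq N^{1-\delta}$ for all $N$ outside a set of upper density at most $\vare$. On the other hand, for every $\delta>0$ the set of $N$ with $\tau(N)\geq N^{1-\delta}$ has positive lower density.
\end{cor}

\begin{proof}
Choose $0<u<1/4$ so small that $\lambda=\log(1/(4u))$ exceeds $\max(5,4/\vare)$. Let $x\to\infty$, and let $\mathcal P$ be the set of primes in $[x^u,x^{1/4}]$. By Mertens' theorem, $\sum_{p\in\mathcal P}1/p=\lambda+o(1)$.

Let $\nu(N)$ count the primes of $\mathcal P$ dividing $N$, where $N$ is uniform in $[1,x]$. Since $|\mathcal P|^2=o(x)$, the mean of $\nu$ is $\lambda+o(1)$ and its variance is at most $\lambda+o(1)$. By Chebyshev's inequality, $\nu(N)\leq2$ with probability at most $4/\lambda+o(1)$. The probability that $p^2\mid N$ for some $p\in\mathcal P$ is $o(1)$. For every other $N\leq x$, Theorem~\ref{thm;main}(iii) gives
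\[\tau(N)\leq CNx^{-u/6}\leq N^{1-u/7}\]
once $x$ is large. So we may take $\delta=u/7$.

For the second statement we may assume $\delta<1/2$. The number of $N\leq x$ with a prime factor $p>x^{1-\delta}$ is
\[\sum_{x^{1-\delta}<p\leq x}\lfloor x/p\rfloor=\Big(\log\frac1{1-\delta}+o(1)\Big)x.\]
Each of these $N$ satisfies $\tau(N)\geq N^{1-\delta}$, by~\eqref{e;lower}.
\end{proof}

\begin{cor}\label{cor;squarefree}
For every $\vare>0$ there is $B=B(\vare)$ with the following property. If $N\geq 2$ is squarefree and $\tau(N)\geq\vare N$, then either
\begin{itemize}
\item[(a)] $N=mp$ with $p$ prime and $m\leq B$, or
\item[(b)] $N=mqp$ with $q,p$ prime, $m\leq B$ and $q<p\leq Bq$.
\end{itemize}
Conversely, every $N$ of the form {\rm(a)} satisfies $\tau(N)\geq N/B$.
\end{cor}

\begin{proof}
If $N$ is prime we are in case (a). Otherwise let $q<p$ be its two largest prime factors. By Theorem~\ref{thm;main}(iii), all other prime factors are at most $(C/\vare)^6$. As $N$ is squarefree, $N/(qp)$ is bounded in terms of $\vare$.

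If $q\leq(2C/\vare)^3$, we are in case (a). If not, Theorem~\ref{thm;main}(ii) gives $\vare\leq\vare/2+Cq/p$, and we are in case (b). The converse is~\eqref{e;lower}.
\end{proof}

We do not know whether $\tau(N)$ has order $N$ in case (b). An upper bound would have to use the fact that $p\neq q$. Indeed, for every prime $p$ there is a permutation of the projective plane over $\bbf_p$ which takes no collinear triple to a collinear triple; see~\cite{CIJSSS} for such ``orthogoval'' pairs of planes. The graph of this permutation gives $p^2-O(p)$ points of $X_p\times X_p$, no three of which are collinear in both factors.

With three primes of comparable size, \eqref{e;lower} is far from the truth. The following bound uses the construction of I.~Ruzsa and E.~Szemer\'edi~\cite{RS}, in the way it is used for perfect hash families, see~\cite{SG}. We need F.~A.~Behrend's theorem~\cite{Be}: the set $\{1,\dots,k\}$ has a subset of size $k^{1-o(1)}$ with no nontrivial three-term arithmetic progression.

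\begin{prop}\label{prop;three}
If $r<q<p$ are primes, then $\tau(rqp)\geq r^{2-o(1)}$ as $r\to\infty$. In particular, if $N=rqp$ and $p\leq r^{1+o(1)}$, then
\[N^{2/3-o(1)}\leq\tau(N)\leq N^{17/18+o(1)}.\]
\end{prop}

\begin{proof}
Let $k=\lfloor r/3\rfloor$ and let $\mathcal B\subset\{1,\dots,k\}$ be a Behrend set. Write $\gamma(t)=(t,t^2)$. To each $(u,d)\in\{1,\dots,k\}\times\mathcal B$ attach the point
\[\big(\gamma(u),\,\gamma(u+d),\,\gamma(u+2d)\big)\in X_r\times X_q\times X_p.\]
The three parameters lie in $[1,r]$, so distinct values remain distinct modulo each of the primes. Two different pairs $(u,d)$ therefore give points which agree in at most one factor.

Suppose three of these points are collinear. In each factor two of them must agree, because the parabola is an arc. The three factors must use three different pairs of points. After relabelling,
\[u_1=u_2,\qquad u_2+d_2=u_3+d_3,\qquad u_3+2d_3=u_1+2d_1.\]
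These equations give $d_2+d_3=2d_1$, so $d_1=d_2$ and the first two points coincide. This contradiction proves the lower bound. The upper bound is Theorem~\ref{thm;main}(iii).
\end{proof}

For prime powers the hypothesis $\gcd(a,b)=1$ of Proposition~\ref{prop;private} is not available, and we have no saving for $\tau$. It can be dispensed with if more triples are forbidden. Let $D(N)$ be the largest size of a set $S\subset X_N$ such that
\[\det(y-x,z-x)\not\equiv0\pmod N\]
for all distinct $x,y,z\in S$. Such a set is an arc, so $D(N)\leq\tau(N)$, with equality for squarefree $N$. Let $\Omega(N)$ be the number of prime factors of $N$ counted with multiplicity.

\begin{prop}\label{prop;det}
For every $N\geq2$,
\[D(N)\ll N\left(\frac{\log(\Omega(N)+1)}{\Omega(N)}\right)^{1/2}.\]
\end{prop}

\begin{proof}
Let $S$ be as above, and let $N=ab$ be any factorization. Given an $a$-pair $\{x,y\}$, write $y-x\equiv akv\pmod N$ with $k\in\bbz$ and $v\in\bbz^2$ primitive. The line $x+\bbz v$ modulo $b$ contains $x$ and $y$. If $z$ lies on it, then $z-x\equiv jv+bw\pmod N$ for some $j\in\bbz$ and $w\in\bbz^2$. Hence
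\[\det(y-x,z-x)\equiv abk\det(v,w)\equiv0\pmod N.\]
So this line is private.

We may assume $\Omega=\Omega(N)\geq3$. Let $a_j$ be the product of the $j$ smallest prime factors of $N$, counted with multiplicity, and let $J=\lfloor\Omega/3\rfloor$. Then $a_J\leq N^{1/3}$. Either $|S|<2N^{2/3}\leq2^{1-\Omega/3}N$, or Proposition~\ref{prop;chain} gives $J|S|^2\leq8N\psi(N)$. Finally, $\psi(N)/N\ll\log(\Omega+1)$ by Mertens' theorem.
\end{proof}

\end{document}
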